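\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ds}{{\delta\sigma}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\underline{\operatorname{Gal}}^{\ds}}

\title[Algebraic groups as difference Galois groups: an elementary proof]{Algebraic groups as difference Galois groups over $\C(x)$: an elementary proof}
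\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmayr and Wibmer proved that each complex linear algebraic group is the difference Galois group of a linear differential equation over $\C(x)$ with respect to the shift $x\mapsto x+1$. We give a short and elementary proof. One application of the contraction principle produces a fundamental solution matrix with prescribed jumps along finitely many subintervals of $(0,1)$, and the difference Galois group is read off from these jumps.
\end{abstract}

\maketitle

\section*{Introduction}

Each Galois theory raises the question of which groups are Galois groups over a given field. Over $\C(x)$, polynomials yield all finite groups. Linear differential equations yield all linear algebraic groups, by a theorem of C.~and M.~Tretkoff \cite{TT}.

Di Vizio, Hardouin and Wibmer \cite{DHW} attached a finer group to a linear differential equation over $\C(x)$. This $\s$-Galois group governs the algebraic relations among the solutions $y(x)$ and all their shifts $y(x+1),y(x+2),\ldots$. It is a group of matrices defined by algebraic difference equations. Since algebraic equations are special difference equations, a linear algebraic group $\G$ gives such a group, written $[\s]_\C\G$. The purpose of this article is to give a simpler proof of the following theorem of Bachmayr and Wibmer \cite[Theorem 5.2]{BW}.

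\begin{thm*}[Theorem \ref{thm: main}]
If $\G$ is any linear algebraic group over $\C$, then $[\s]_\C\G$ is the $\s$-Galois group of a $\s$-Picard-Vessiot ring over $\C(x)$.
\end{thm*}

The idea is as follows. Let $g_1,\ldots,g_r$ generate a Zariski dense subgroup of $\G$. We construct a matrix function $Y$ that is holomorphic on the Riemann sphere outside $r$ short intervals in $(0,1)$ and is multiplied by $g_j$ when one crosses the $j$-th interval. The intervals belonging to $Y(x),Y(x+1),Y(x+2),\ldots$ are pairwise disjoint. Analytic continuation can therefore multiply any one of these matrices by $g_j$ without changing the others, and this forces the $\s$-Galois group to contain $[\s]_\C\G$. The opposite inclusion comes from the fact that meromorphic functions on the sphere are rational.

Beyond basic complex analysis and generalities on algebraic groups, we quote two textbook results. These are Chevalley's theorem that a closed subgroup is the stabilizer of a line, and the fact that a fundamental solution matrix in a field without new constants generates a simple differential ring. We use no result from \cite{BW}, and we assume neither the Riemann-Hilbert correspondence nor the theorem of the Tretkoffs. The argument does draw on ideas from three sources, which we now describe.

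\subsection*{The proof of Bachmayr and Wibmer}
The only earlier proof known to us is the one in \cite{BW}. It uses the structure theory of algebraic groups to generate $[\s]_\C\G$ by additive, multiplicative and finite cyclic groups. These three types are realized separately, with the help of the Kolchin-Ostrowski theorem and a ramification argument, and are then glued inductively by a patching theorem for $\s$-Picard-Vessiot rings. The gluing depends on a matrix factorization theorem for fields of meromorphic functions \cite[Lemma 3.4]{BHHW}, on an embedding theorem for torsors under difference algebraic groups, and on the $\s$-Galois correspondence. None of these steps is needed here, and all groups are treated alike. We do keep from \cite{BW} the idea of working with meromorphic functions on a domain with slits, and two of their building blocks reappear in Example \ref{ex: one interval}.

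\subsection*{Monodromy and the classical inverse problem}
Realizing a finitely generated dense subgroup as a monodromy group is the method of \cite{TT}. There the equation is supplied by Plemelj's weak solution of the Riemann-Hilbert problem, and its Galois group by Schlesinger's density theorem (see \cite[Chapter 5]{vdPS}). The recent results of \cite{FW} and \cite{SW} on the inverse problem over other constant fields also start from this solution. Unlike in the Riemann-Hilbert problem, we are free to choose the singular points. Placing them in close pairs reduces the existence of $Y$ to a contraction argument. Proposition \ref{prop: upper} is in essence the case of Schlesinger's theorem that we need, and we prove it directly by the classical growth argument.

\subsection*{Algebraic patching}
Rings of convergent series like the one in Section \ref{sec: jumps}, and the partial fraction identity used to multiply in them, come from the algebraic patching of Haran, V\"olklein and Jarden \cite{HV,Jarden}. Fehm, Haran and Paran \cite{FHP} adapted that method to the complex numbers to give a self-contained realization of finite groups over $\C(x)$. Correcting explicit local models by a Neumann series is a standard device for Riemann-Hilbert problems with jumps near the identity; see, e.g., \cite{FIKN}.

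\medskip

Section \ref{sec: basics} contains the definitions and the standard facts we use. The matrix $Y$ is constructed in Section \ref{sec: jumps}, and its $\s$-Galois group is determined in Section \ref{sec: main}.

\section{Basics on $\s$-Galois groups and algebraic groups}\label{sec: basics}

\subsection{$\s$-Picard-Vessiot rings}
Our terminology is that of \cite{DHW} and \cite{BW}. Throughout, $F=\C(x)$ carries the derivation $\de=\frac{d}{dx}$ and the endomorphism $\s\colon f(x)\mapsto f(x+1)$. An \emph{$F$-$\ds$-algebra} is a commutative $F$-algebra $R$ with a derivation $\de$ and an endomorphism $\s$ that commute and extend those of $F$. We write $R^\de$ for the kernel of $\de$. For $Y\in\GL_n(R)$, we write $F\{Y,1/\det Y\}$ for the $F$-subalgebra generated by the entries and the inverse determinants of the matrices $\s^k(Y)$, $k\geq 0$.

\begin{Def}
Let $A\in F^{n\times n}$. An $F$-$\ds$-algebra $R$ is a \emph{$\s$-Picard-Vessiot ring} for $\de(y)=Ay$ if $R=F\{Y,1/\det Y\}$ for some $Y\in\GL_n(R)$ with $\de(Y)=AY$, if $R^\de=\C$, and if $R$ is \emph{$\de$-simple}, i.e., its only $\de$-stable ideals are $0$ and $R$.
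\end{Def}

\begin{lem}[{cf.\ \cite[Prop.~1.5]{DHW}}]\label{lem: PV}
Let $E$ be an $F$-$\ds$-algebra that is a field with $E^\de=\C$. If $Y\in\GL_n(E)$ and $A=\de(Y)Y^{-1}\in F^{n\times n}$, then $R=F\{Y,1/\det Y\}$ is a $\s$-Picard-Vessiot ring for $\de(y)=Ay$.
\end{lem}
\begin{proof}
Only the $\de$-simplicity needs proof. By classical Picard-Vessiot theory \cite[Prop.~1.22]{vdPS}, the ring $F[Z,1/\det Z]$ is $\de$-simple whenever $Z$ is an invertible matrix over $E$ such that $\de(Z)Z^{-1}$ has entries in $F$. Taking $Z=\operatorname{diag}(Y,\s(Y),\ldots,\s^m(Y))$ for $m\geq 0$ exhibits $R$ as an ascending union of $\de$-simple rings. So $R$ is $\de$-simple.
\end{proof}

A \emph{$\C$-$\s$-algebra} is a commutative $\C$-algebra $S$ with a $\C$-algebra endomorphism $\s$. For a $\s$-Picard-Vessiot ring $R$, we equip $R\otimes_\C S$ with $\de\otimes\operatorname{id}$ and $\s\otimes\s$. The \emph{$\s$-Galois group} of $R/F$ is the functor sending $S$ to the group of $F\otimes_\C S$-algebra automorphisms $\tau$ of $R\otimes_\C S$ that commute with $\de$ and $\s$. For such a $\tau$, the matrix $h=Y^{-1}\tau(Y)$ has entries in $(R\otimes_\C S)^\de=S$, and it determines $\tau$. Thus $\tau\mapsto h$ identifies the $\s$-Galois group with a subgroup functor of $\GL_n$, denoted by $\Gal_Y(R/F)$.

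\subsection{Algebraic groups}
Let $\G\leq\GL_n$ be a linear algebraic group over $\C$. By definition, $[\s]_\C\G$ is the functor $S\mapsto\G(S)$ on $\C$-$\s$-algebras. We need two well-known descriptions of $\G$, one by generators (cf.\ \cite{TT}) and one by equations.

\begin{lem}\label{lem: generators}
There are $g_1,\ldots,g_r\in\G(\C)$ whose finite products form a Zariski dense subgroup $\Gamma$ of $\G$.
\end{lem}
\begin{proof}
Take $\exp(\xi)$ and $\exp(\sqrt2\,\xi)$ for $\xi$ in a basis of the Lie algebra of $\G$, one element from each connected component of $\G$, and the inverses of all these. The Zariski closure of $\Gamma$ is an algebraic subgroup. It contains $\exp(\R\xi)$, because $\Z+\sqrt2\,\Z$ is dense in $\R$. So it has the same Lie algebra as $\G$ and meets every component. Hence it equals $\G$.
\end{proof}

\begin{thm}[{Chevalley, \cite[Theorem 4.27]{Milne}}]\label{thm: Chevalley}
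There is a morphism of algebraic groups $\rho\colon\GL_n\to\GL_d$ such that $\G$ is the stabilizer of the line spanned by the first basis vector $e_1$. That is, $\G(S)=\{h\in\GL_n(S)\mid \rho(h)e_1\in Se_1\}$ for every commutative $\C$-algebra $S$.
\end{thm}

\section{Solution matrices with prescribed jumps}\label{sec: jumps}

In this section we construct the differential equation. No Galois theory is involved.

\subsection{A Banach algebra}
Let $\PP$ be the Riemann sphere. Fix $r\geq1$, put $\eta=\frac{1}{4r+4}$, and for $j=1,\ldots,r$ set
$$a_j=4j\eta,\qquad z_j=\frac{\eta}{x-a_j},\qquad D_j=\{x\in\C : |x-a_j|<2\eta\}.$$
The discs $D_j$ are pairwise disjoint. Together with $U=\{x\in\PP : |z_j(x)|<1\text{ for all }j\}$ they cover $\PP$. Let $|\cdot|$ be the operator norm on $\C^{n\times n}$, and let $\W$ be the space of functions $U\to\C^{n\times n}$ of the form
$$f=C+\sum_{j=1}^r\sum_{m\geq1}C_{jm}z_j^m\qquad\text{with}\qquad \|f\|:=|C|+\sum_{j,m}|C_{jm}|<\infty,$$
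where $C,C_{jm}\in\C^{n\times n}$. Put $P_j(f)=\sum_{m\geq1}C_{jm}z_j^m$. Then $f-P_j(f)$ extends holomorphically to $D_j$, so $P_j(f)$ is the principal part of the Laurent series of $f$ on the annulus $D_j\cap U$. Moreover $C=f(\infty)$. Hence $f$ determines its coefficients, and $\W$ is a Banach space with $\|P_j(f)\|\leq\|f\|$ and $|f(x)|\leq\|f\|$ for $x\in U$.

\begin{lem}\label{lem: Banach}
If $f_1,f_2\in\W$, then $f_1f_2\in\W$ and $\|f_1f_2\|\leq\|f_1\|\,\|f_2\|$.
\end{lem}
\begin{proof}
It suffices to show that, for $j\neq k$, the scalar matrix $z_j^sz_k^t$ lies in $\W$ and has norm at most $1$. This is clear if $s=0$ or $t=0$. Otherwise $z_j-z_k=4(j-k)z_jz_k$ gives
$$z_j^sz_k^t=\frac{z_j^sz_k^{t-1}-z_j^{s-1}z_k^t}{4(j-k)},$$
and we conclude by induction on $s+t$.
\end{proof}

\subsection{Constructing the solution matrix}
For $0<\varepsilon<1$ set $b_j=a_j+\varepsilon\eta$, $K_j=[a_j,b_j]$ and $K=K_1\cup\dots\cup K_r$. Note that $K_j\subseteq D_j\setminus U$ and $K\subseteq(0,1)$. The principal branch
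$$\ell_j=\log\frac{x-b_j}{x-a_j}=\log(1-\varepsilon z_j)$$
is holomorphic on $\PP\setminus K_j$ and vanishes at $\infty$.

\begin{prop}\label{prop: Y}
Let $L_1,\ldots,L_r\in\C^{n\times n}$. If $\varepsilon$ is small enough, there are holomorphic maps $Y\colon\PP\setminus K\to\GL_n(\C)$ and $H_j\colon D_j\to\GL_n(\C)$ such that
\begin{equation}\label{eq: local}
Y=H_j\exp(\ell_jL_j)\quad\text{on }D_j\setminus K_j\qquad(j=1,\ldots,r).
\end{equation}
\end{prop}
\begin{proof}
On $U$ we have $\ell_j=-\sum_{m\geq1}\varepsilon^mz_j^m/m$. By Lemma \ref{lem: Banach}, the function $B_j=I-\exp(-\ell_jL_j)$ lies in $\W$, and $\|B_j\|\leq(1-\varepsilon)^{-|L_j|}-1$. Take $\varepsilon$ so small that $\sum_j\|B_j\|<1$. Then $f\mapsto I+\sum_jP_j(fB_j)$ is a contraction of $\W$, so there is a $Y\in\W$ with
$$Y=I+\sum_{j=1}^rP_j(YB_j).$$
This equation says that $Y(\infty)=I$ and $P_j(Y-YB_j)=0$ for all $j$. Therefore
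$$H_j:=Y-YB_j=Y\exp(-\ell_jL_j)$$
extends holomorphically to $D_j$, and formula \eqref{eq: local} extends $Y$ from $U$ to $\PP\setminus K$.

By \eqref{eq: local}, the function $\det(Y)\exp(-\sum_k\tr(L_k)\ell_k)$ equals $\det(H_j)\exp(-\sum_{k\neq j}\tr(L_k)\ell_k)$ on $D_j\setminus K_j$. It thus extends holomorphically to $\PP$ and is constant, equal to its value $1$ at $\infty$. So $Y$ and the $H_j$ are invertible everywhere.
\end{proof}

Let $f$ and $\tilde f$ be scalar or matrix functions that are holomorphic on $\C\setminus\R$. We say that \emph{crossing} a real interval $(a,b)$ \emph{turns $f$ into $\tilde f$} if some holomorphic function on $(\C\setminus\R)\cup(a,b)$ agrees with $f$ on the upper half-plane and with $\tilde f$ on the lower half-plane. This relation respects sums and products.

\begin{cor}\label{cor: Y}
The matrix $Y$ of Proposition \ref{prop: Y} has the following properties.
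\begin{enumerate}
\item[(i)] Crossing $(a_j,b_j)$ turns $Y$ into $Y\exp(2\pi iL_j)$.
\item[(ii)] The matrix $A=\de(Y)Y^{-1}$ lies in $F^{n\times n}$.
\end{enumerate}
\end{cor}
\begin{proof}
Crossing $(a_j,b_j)$ turns $\ell_j$ into $\ell_j+2\pi i$, so (i) follows from \eqref{eq: local}. The matrix $A$ is holomorphic on $\PP\setminus K$, and on $D_j\setminus K_j$ it equals
$$\de(H_j)H_j^{-1}+\Big(\frac1{x-b_j}-\frac1{x-a_j}\Big)H_jL_jH_j^{-1}.$$
So $A$ extends meromorphically to $\PP$, which proves (ii).
\end{proof}

\begin{ex}\label{ex: one interval}
For $r=1$ we simply get $Y=\exp(\ell_1L_1)$. The scalar $L_1=1/d$ gives a $d$-th root of $\frac{x-b_1}{x-a_1}$, and a nonzero nilpotent $2\times2$ matrix gives its logarithm. Up to an affine change of variable, these are the functions used in \cite[Section 4]{BW} for the cyclic groups and the additive group.
\end{ex}

\section{Main result}\label{sec: main}

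Fix a linear algebraic group $\G\leq\GL_n$ over $\C$. Choose $g_1,\ldots,g_r$ and $\Gamma$ as in Lemma \ref{lem: generators}, choose $L_j\in\C^{n\times n}$ with $\exp(2\pi iL_j)=g_j$, and let $Y$ be given by Proposition \ref{prop: Y}. The $L_j$ need not lie in the Lie algebra of $\G$.

The set $\Omega=\C\setminus(K+\Z)$ is open, connected and invariant under $x\mapsto x+1$. Its field $E$ of meromorphic functions is therefore an $F$-$\ds$-algebra with $E^\de=\C$. By Corollary \ref{cor: Y}(ii) and Lemma \ref{lem: PV},
$$R=F\{Y,1/\det Y\}\subseteq E$$
is a $\s$-Picard-Vessiot ring over $F$. We compute its $\s$-Galois group by proving two inclusions. In both, $S$ is an arbitrary $\C$-$\s$-algebra.

\begin{prop}\label{prop: lower}
We have $\G(S)\subseteq\Gal_Y(R/F)(S)$.
\end{prop}
\begin{proof}
Let $X_0,\ldots,X_m$ be $n\times n$ matrices of indeterminates. Call $p\in F[X_0,\ldots,X_m]$ a \emph{relation} if $p(Y,\s(Y),\ldots,\s^m(Y))=0$. We claim that every relation satisfies
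\begin{equation}\label{eq: relation}
p(Yh_0,\s(Y)h_1,\ldots,\s^m(Y)h_m)=0\quad\text{in }R\otimes_\C S\quad\text{for all }h_0,\ldots,h_m\in\G(S).
\end{equation}
We may assume that $p$ has coefficients in $\C[x]$. The matrix $\s^l(Y)=Y(x+l)$ is holomorphic outside $K-l\subseteq(-l,1-l)$, and these sets are pairwise disjoint. So for $0\leq k\leq m$, crossing $(a_j-k,b_j-k)$ leaves $\s^l(Y)$ unchanged if $l\neq k$, while it turns $\s^k(Y)$ into $\s^k(Y)g_j$ by Corollary \ref{cor: Y}(i). By the identity theorem,
$$p(Y,\ldots,\s^k(Y)g_j,\ldots,\s^m(Y))$$
vanishes on the lower half-plane, and hence on $\Omega$. In other words, the substitution $X_k\mapsto X_kg_j$ maps relations to relations. Repeating such substitutions proves \eqref{eq: relation} for $S=\C$ and $h_0,\ldots,h_m\in\Gamma$. Now write
$$p(YX_0,\ldots,\s^m(Y)X_m)=\sum_\nu f_\nu\, p_\nu(X_0,\ldots,X_m)$$
with $\C$-linearly independent $f_\nu\in R$ and $p_\nu\in\C[X_0,\ldots,X_m]$. Each $p_\nu$ vanishes on the Zariski dense subset $\Gamma^{m+1}$ of $\G^{m+1}$. So it lies in the defining ideal of $\G^{m+1}$, and \eqref{eq: relation} follows for every $S$.

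Let $h\in\G(S)$. Since $\s$ is a $\C$-algebra endomorphism of $S$, all $\s^k(h)$ lie in $\G(S)$. By \eqref{eq: relation}, the assignment
$$\s^k(Y)\mapsto\s^k(Y)\s^k(h)\qquad(k\geq0)$$
respects all relations. It also sends each $\det\s^k(Y)$ to a unit. Hence it defines an $F$-algebra morphism $R\to R\otimes_\C S$, which extends $S$-linearly to an endomorphism $\tau_h$ of $R\otimes_\C S$ with inverse $\tau_{h^{-1}}$. By construction $\tau_h$ commutes with $\s$. It commutes with $\de$ because $\s^k(Y)$ and $\s^k(Y)\s^k(h)$ both solve $\de(y)=\s^k(A)y$. As $\tau_h(Y)=Yh$, we obtain $h\in\Gal_Y(R/F)(S)$.
\end{proof}

\begin{prop}\label{prop: upper}
We have $\Gal_Y(R/F)(S)\subseteq\G(S)$.
\end{prop}
\begin{proof}
Let $\rho$ be as in Theorem \ref{thm: Chevalley}. Since $g_j\in\G(\C)$, there are $\lambda_j\in\C$ with $\rho(g_j)e_1=\exp(2\pi i\lambda_j)e_1$. Consider the holomorphic functions
$$u=\exp\Big(-\sum_{j=1}^r\lambda_j\ell_j\Big)\qquad\text{and}\qquad q=u\,\rho(Y)e_1$$
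on $\PP\setminus K$. We first show that $q\in F^d$. Crossing $(a_j,b_j)$ multiplies $\rho(Y)e_1$ by $\exp(2\pi i\lambda_j)$ and $u$ by $\exp(-2\pi i\lambda_j)$, so it leaves $q$ unchanged. Thus $q$ extends holomorphically to the complement in $\PP$ of the $2r$ points $a_j,b_j$. Near $c\in\{a_j,b_j\}$ we have $|\ell_j|\leq-\log|x-c|+O(1)$. By \eqref{eq: local}, the functions $Y$, $1/\det Y$ and $u$ are therefore bounded there by a power of $1/|x-c|$, and hence so is $q$. It follows that $q$ has at most a pole at $c$. So $q$ is meromorphic on $\PP$, i.e., $q\in F^d$.

The identity $ue_1=\rho(Y)^{-1}q$ now shows that $u\in R$. Let $h\in\Gal_Y(R/F)(S)$, and apply the automorphism $\tau$ with $\tau(Y)=Yh$ to this identity. Since $\tau$ fixes $q$, we get
$$\tau(u)e_1=\rho(h)^{-1}\rho(Y)^{-1}q=u\,\rho(h^{-1})e_1\qquad\text{in }(R\otimes_\C S)^d.$$
So every coordinate $s\in S$ of $\rho(h^{-1})e_1$ other than the first satisfies $u\otimes s=0$. As $u\neq0$, this means $s=0$. By the choice of $\rho$ we have $h^{-1}\in\G(S)$, and thus $h\in\G(S)$.
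\end{proof}

\begin{thm}\label{thm: main}
Let $\G$ be a linear algebraic group over $\C$, and equip $F=\C(x)$ with $\de=\frac{d}{dx}$ and $\s\colon f(x)\mapsto f(x+1)$. Then $[\s]_\C\G$ is isomorphic to the $\s$-Galois group of a $\s$-Picard-Vessiot ring over $F$.
\end{thm}
\begin{proof}
Embed $\G$ into some $\GL_n$ and construct $Y$ and $R$ as above. By Propositions \ref{prop: lower} and \ref{prop: upper}, the subgroup functors $\Gal_Y(R/F)$ and $[\s]_\C\G$ of $\GL_n$ are equal.
\end{proof}

\begin{rem}
The proof of Corollary \ref{cor: Y} shows that $A$ has only simple poles, all of them in $(0,1)$. Moreover $A=O(x^{-2})$ at $\infty$, because $Y$ is holomorphic and invertible there. So the equation realizing $[\s]_\C\G$ is Fuchsian and has no singularity at $\infty$.
\end{rem}

\end{document}
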